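\documentclass[aps, twocolumn, nofootinbib, prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{On the Selection of Spacetime Singularities by Pressure Anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which anisotropic fluids can collapse to a spherical singularity of finite mass. The polynomial degeneracy of Ricci invariants, recently proposed as a selection rule, holds identically in spherical symmetry and excludes nothing. The field equations do provide a rule. For $p_r=w_1\rho$ and $p_t=w_2\rho$, with $0<w_1<1$ and $|w_2|\le1$, we prove that a trapped layer can reach zero radius with finite mass if and only if $4w_2-w_1<3$. Below this threshold the singularity forms from an open set of inhomogeneous spherical data, and we find the exact power law of the density. At or above it, the mass of every layer that reaches zero radius diverges. A weaker form of the rule holds with heat flux and an arbitrary equation of state.
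\end{abstract}

\maketitle

Spacetime singularities are a robust prediction of General Relativity. Once a trapped surface has formed, the null energy condition and mild global assumptions make the spacetime geodesically incomplete \cite{penrose}. This says little about the final state of the matter. The simplest end-state is that of Schwarzschild: the area radius $r$ goes to zero, the mass $m$ stays finite, and the Kretschmann scalar grows as $48m^2/r^6$. It is natural to ask which fluids can reach such a state, and whether the answer can be read off from the equation of state. \\

Chakrabarti \cite{sc1} has proposed an algebraic criterion, later extended to modified gravity \cite{sc2}. According to it, an identity among Ricci invariants lets the density of a sphere diverge only if the fluid tends to dust, to isotropy or to negative pressure. Several other lines of work bear on the question. There are inequalities among curvature invariants \cite{szybka, smolic}, but these hold pointwise and do not decide whether a divergence occurs. Singular solutions with anisotropic stresses are known in special classes \cite{magli, ggmp, chokim}. Calogero and Heinzle \cite{ch} classified homogeneous models with anisotropic matter. Rein \cite{rein} proved that small data for collisionless matter reach a curvature singularity, and we use his areal gauge. For isotropic fluids near Kasner singularities, Beyer, LeFloch and Oliynyk \cite{bl, bo, beyer} analyzed the regimes in which the fluid comes to rest or approaches the speed of light. To our knowledge, no necessary and sufficient criterion has been established for an inhomogeneous, self-gravitating anisotropic fluid that carries radial sound waves. We obtain one in two steps: (i) we show that the algebraic identity imposes no restriction, and (ii) we derive the restriction that the dynamics does impose. \\

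We set $8\pi G=1$ and $\Lambda=0$, and consider
\begin{align}\nonumber
T_{\alpha\beta}={}&(\rho+p_t)u_\alpha u_\beta+(p_r-p_t)n_\alpha n_\beta\\
&+p_tg_{\alpha\beta}+2u_{(\alpha}q_{\beta)},\label{T}
\end{align}
where $n^\alpha$ is the unit radial vector orthogonal to $u^\alpha$. Let $S$ be the trace-free Ricci tensor and $r_j=\mathrm{tr}\,S^{j+1}$. The identity used in \cite{sc1} is the syzygy of Santosuosso et al. \cite{syzy},
\begin{equation}\label{syz}
(7r_1^2-12r_3)^3-(12r_2^2-36r_1r_3+17r_1^3)^2=0.
\end{equation}
The characteristic polynomial of $S$ is $s^4+as^2+bs+d$, with $a=-r_1/2$, $b=-r_2/3$ and $d=r_1^2/8-r_3/4$. Its discriminant (see \cite{coley} for the use of discriminants as invariants) is
\begin{equation}\nonumber
\tfrac1{27}\left[4(a^2+12d)^3-(72ad-27b^2-2a^3)^2\right].
\end{equation}
On substitution, the left side of Eq. (\ref{syz}) becomes $432\prod_{i<j}(s_i-s_j)^2$, where $s_i$ are the eigenvalues of $S$. In spherical symmetry the two angular eigenvalues coincide. Hence Eq. (\ref{syz}) holds for all values of $\rho$, $p_r$, $p_t$ and the heat flux, in any metric theory of gravity.

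For the tensor (\ref{T}) the syzygy factorizes as \cite{syzy}
\begin{equation}
\left[q_\alpha q^\alpha-(n_\alpha q^\alpha)^2\right]^2(p_r-p_t)^2M=0,
\end{equation}
with $M$ a polynomial, and Refs. \cite{sc1, sc2} proceed from $M=0$. But spherical symmetry forces $q^\alpha=qn^\alpha$. The first factor then vanishes, and $M=0$ does not follow. \\

We therefore turn to the field equations. Until Case V we take $q=0$, $\rho>0$ and
\begin{equation}
p_r=w_1\rho,\qquad p_t=w_2\rho,
\end{equation}
with constant $w_1$ and $w_2$. The mass $m$ is the Misner--Sharp mass, defined by $1-2m/r=\nabla_\alpha r\nabla^\alpha r$. A \emph{layer} is the region between two distinct comoving spheres. Our main result is the following. \\

\noindent{\bf Theorem.} \emph{Let $0<w_1<1$ and $-1\le w_2\le1$. There is a smooth spherical solution in which a trapped layer reaches $r=0$, with finite mass on each of its flow lines, if and only if}
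\begin{equation}\label{rule}
4p_t<3\rho+p_r .
\end{equation}
\emph{When (\ref{rule}) holds, such solutions arise from an open set of spherical initial data.} \\

In a trapped region $r$ decreases towards the future and serves as a time coordinate. We write $r=e^{-\tau}$, choose the unit of length so that the initial slice is $\tau=0$, and use
\begin{equation}\label{metric}
ds^2=e^{-h}\left(-r^3d\tau^2+r^{-1}Y^2dx^2\right)+r^2d\Omega^2,
\end{equation}
where $e^h=2m-r$. Let $E$, $J$ and $P$ be the energy density, energy flux and radial pressure measured by observers normal to the slices. A hat denotes multiplication by the squared lapse $r^3e^{-h}$. We also put
\begin{equation}
k=re^{-h},\qquad y=\ln Y,\qquad \epsilon=r^2/Y,
\end{equation}
so that radial light rays obey $dx/d\tau=\pm\epsilon$. With subscripts $\tau$ and $x$ for derivatives, the Einstein equations in this gauge \cite{rein} read
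\begin{gather}
h_\tau=k+\hat P,\qquad y_\tau=k-\tfrac12(\hat E-\hat P),\label{ein}\\
\epsilon h_x=-\hat J.\label{con}
\end{gather}
Write $\lambda=\frac12(1+k-\hat E)$. After $h_x$ is eliminated with Eq. (\ref{con}), the conservation laws are
\begin{gather}
E_\tau+\lambda(E+P)-2(E+p_t)+\epsilon J_x+\hat JJ=0,\label{en}\\
J_\tau+2(\lambda-1)J+\epsilon P_x+\tfrac12\hat J(E+P)=0.\label{mom}
\end{gather}
Equations (\ref{ein}) and (\ref{mom}) imply that $\mathcal C=\epsilon h_x+\hat J$ obeys
\begin{equation}\nonumber
\mathcal C_\tau=\left[-2-2k+\tfrac12(\hat E-3\hat P)\right]\mathcal C .
\end{equation}
The constraint (\ref{con}) therefore needs to be imposed only initially. The angular Einstein equation then follows from the Bianchi identity, since $\nabla r\neq0$.

Let $v=\tanh\theta$ be the velocity of the fluid relative to the normal observers, and abbreviate $w=w_1$. Then
\begin{gather}\nonumber
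E=\rho(\cosh^2\theta+w\sinh^2\theta),\quad E-P=(1-w)\rho,\\
J=(1+w)\rho\sinh\theta\cosh\theta .
\end{gather}
The tangential pressure will enter only through the number
\begin{equation}
\kappa=1-w_1+4w_2 .
\end{equation}
Condition (\ref{rule}) is $\kappa<4$, and the hypotheses of the Theorem give $\kappa>-4$. Define $\phi$ by
\begin{equation}\label{phi}
\rho=r^{-1-\kappa/2}e^{(1+w)\phi}.
\end{equation}
The projections of the conservation laws along $u^\alpha$ and $n^\alpha$ are
\begin{align}
\phi_\tau+v\theta_\tau+\epsilon(v\phi_x+\theta_x)&=\tfrac12(\hat E-k-v\hat J),\label{f1}\\
wv\phi_\tau+\theta_\tau+\epsilon(w\phi_x+v\theta_x)&=\tfrac12(v\hat E-vk-\hat J)\nonumber\\
&\quad-\tfrac12\kappa v.\label{f2}
\end{align}
We now treat the possible regimes in turn. Below, $C$ denotes positive constants that may change from line to line. \\

{\bf Case I : Tangential pressure below the threshold} \\
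Assume $0<w<1$ and $|\kappa|<4$. Take smooth data satisfying Eq. (\ref{con}) on $|x|\le X$, where $X\ge3$ and $x$ is normalized so that $Y=1$ initially. Suppose that
\begin{equation}\label{small}
k+\hat E+|(\ln\rho)_x|+|\theta_x|<\delta\quad\text{at }\tau=0,
\end{equation}
with $\delta=\delta(w_1,w_2)$ to be fixed. This is an open condition in the $C^1$ norm, and it places no bound on $\theta$ itself. Such data exist: choose any slowly varying $\rho$ and $\theta$, and integrate the constraint $2m_x=-J$ with a large value of $m(0)$. We work in their domain of dependence. In this Case and the next, $O(\cdot)$ involves constants that depend only on $w_1$ and $w_2$.

Put $c=\sqrt w$, $U_\pm=\theta\pm c\phi$ and $s_\pm=(v\pm c)/(1\pm cv)$. Adding $\pm c$ times Eq. (\ref{f1}) to Eq. (\ref{f2}) gives
\begin{equation}\label{riem}
(\partial_\tau+s_\pm\epsilon\partial_x)U_\pm=-\frac{\kappa v}{2(1\pm cv)}+\frac{s_\pm(\hat E-k)-\hat J}{2}.
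\end{equation}
Equations (\ref{ein}) and (\ref{riem}) form a diagonal hyperbolic system for $(h,y,U_+,U_-)$, with causal characteristics. Such a system has a unique local smooth solution, which continues as long as the unknowns and their first derivatives stay bounded \cite{majda}.

Define $G_\pm=\epsilon\,\partial_xU_\pm$, $G_h=\epsilon h_x$, $G_y=\epsilon y_x$ and
\begin{gather}\nonumber
\nu=\phi+\ln\cosh\theta,\\
Z=\hat\rho\cosh^2\theta=r^{2-\kappa/2}e^{(1+w)\nu-h}\cosh^{1-w}\theta,\label{Z}\\
\eta=k+Z+\max_i|G_i|,\nonumber
\end{gather}
where $i$ runs over $+,-,h,y$. The quantities $\hat E$, $\hat P$, $\hat J$ and their $\theta$-derivatives are $O(Z)$, uniformly in $\theta$. Let a dot denote $d/d\tau$ along any causal curve. Solving Eqs. (\ref{f1}) and (\ref{f2}) for the time derivatives, and using Eq. (\ref{ein}), we find
\begin{equation}\label{ode}
\dot h,\ \dot y,\ \dot\nu=O(\eta),\qquad \dot\theta=-\frac{\kappa v}{2(1-wv^2)}+O(\eta).
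\end{equation}
Consequently
\begin{gather}\nonumber
\dot k/k=-1+O(\eta),\qquad \dot\epsilon/\epsilon=-2+O(\eta),\\
\frac{\dot Z}{Z}=-2+\frac\kappa2\,\frac{1-v^2}{1-wv^2}+O(\eta).\label{Zdot}
\end{gather}
Next we differentiate Eqs. (\ref{ein}) and (\ref{riem}) in $x$. We have $(s_\pm\epsilon)_x=O(\eta)$, while $\epsilon\partial_x$ applied to $k$, $\hat E$, $\hat P$ or $\hat J$ gives $O(\eta^2)$. Along the respective characteristics, therefore,
\begin{align}
\dot G_\pm&=-2G_\pm-\frac{\kappa(1-v^2)}{4(1\pm cv)^2}(G_++G_-)+O(\eta^2),\nonumber\\
\dot G_{h,y}&=-2G_{h,y}+O(\eta^2).\label{Gdot}
\end{align}

For $\kappa<0$ the coupling term amplifies gradients, and we control it with a weight. Let $\sigma=1-|\kappa|/4>0$ and $\chi=e^{-Lv^2}$. If $\kappa\ge0$, take $L=0$. If $\kappa<0$, take $L$ so large that
\begin{equation}\label{L}
\frac{|\kappa|}{2(1-c|v|)^2}-L|\kappa|v^2\le\frac{|\kappa|}2+\sigma\quad\text{for }|v|\le1 .
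\end{equation}
This is possible because near $v=0$ the inequality holds for every $L\ge0$. In both cases Eq. (\ref{ode}) gives
\begin{equation}\label{chi}
\dot\chi/\chi\le-L|\kappa|v^2(1-v^2)+O(\eta).
\end{equation}
Let $\mathcal Z(\tau)$ be the largest value on a slice of the six functions $k$, $Z$ and $\chi|G_i|$, so that $\eta\le C\mathcal Z$. We claim that wherever one of them, say $f$, equals $\mathcal Z$, it obeys
\begin{equation}\label{max}
\dot f\le(-\sigma+C\mathcal Z)f
\end{equation}
along its characteristic. For $k$, $Z$, $\chi|G_h|$ and $\chi|G_y|$ this is immediate from Eqs. (\ref{Zdot}), (\ref{Gdot}) and (\ref{chi}). For $f=\chi|G_\pm|$ we have $|G_\mp|\le|G_\pm|$ at that point. If $\kappa\ge0$, the coupling term in Eq. (\ref{Gdot}) then cannot increase $|G_\pm|$. If $\kappa<0$, Eqs. (\ref{Gdot})--(\ref{chi}) bound $\dot f/f$ by $-2+|\kappa|/2+\sigma+C\mathcal Z$, which equals $-\sigma+C\mathcal Z$. This proves the claim.

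By Eqs. (\ref{con}) and (\ref{small}), $\mathcal Z(0)<C_0\delta$ for some $C_0(w_1,w_2)$. Choose $\delta$ so that $CC_0\delta<\sigma/2$, with the constant $C$ of Eq. (\ref{max}). Then
\begin{equation}\label{decay}
\mathcal Z(\tau)<C_0\delta\,e^{-\sigma\tau/2}
\end{equation}
for as long as the solution exists. Otherwise one of the six functions would touch this bound at a first time. Its characteristic stays in the domain of dependence towards the past, so $\dot f\ge-\sigma f/2$ at the point of contact. This contradicts Eq. (\ref{max}).

Thus $\int\eta\,d\tau=O(\delta)$. By Eq. (\ref{ode}), $h$, $y$ and $\nu$ change by $O(\delta)$, and $\theta$ grows at most linearly. By Eq. (\ref{decay}), all first derivatives are bounded on finite intervals of $\tau$. The solution therefore exists for all $\tau\ge0$. For small $\delta$ we have $\epsilon\le2e^{-2\tau}$, so a causal curve moves by at most $1$ in $x$. The domain of dependence then contains $|x|\le X-1$ for all $\tau$, and it contains the whole layer that starts in $|x|\le X-2$.

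\emph{All data obeying (\ref{small}) thus evolve smoothly down to $r=0$ with bounded mass.} This proves the sufficiency and the openness in the Theorem. \\

{\bf Case II : Density at the end-state} \\
We keep the assumptions of Case I. On $|x|\le X-1$ the functions $h$, $y$ and $\nu$ converge uniformly, so $m\to m_*(x)>0$. Since $\hat E\to0$, all components of $T_{\alpha\beta}$ in the normal frame are $o(m/r^3)$. In that frame the Riemann tensor is that of Schwarzschild with mass $m$, plus terms linear in $T_{\alpha\beta}$. Hence
\begin{equation}
r^6R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}\to48\,m_*^2 .
\end{equation}
This curvature singularity is reached in finite proper time. It is spacelike, because $\int\epsilon\,d\tau$ converges.

Consider any causal curve that ends on it at some $|x|<X-1$. By Eq. (\ref{phi}),
\begin{equation}\label{rho}
\rho=e^{(1+w)\nu}\,r^{-1-\kappa/2}(\cosh\theta)^{-1-w}.
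\end{equation}
Equation (\ref{ode}) shows that $\theta\to0$ if $\kappa>0$, and that $\theta$ has a finite limit if $\kappa=0$. For $\kappa<0$ put
\begin{equation}\nonumber
B=r^{-\kappa/2}\cosh^{1-w}\theta,\qquad \Pi=vB.
\end{equation}
Equation (\ref{ode}) gives $\dot B/B\le O(\eta)$ and $\dot\Pi=O(\eta)B$. So $B$ is bounded and $\Pi$ converges uniformly to a limit $\Pi_*(x)$. The constraint (\ref{con}) reads
\begin{equation}\nonumber
h_x=-(1+w)Ye^{(1+w)\nu-h}\,\Pi .
\end{equation}
Thus $m_*$ is $C^1$, and $m_*'$ is a negative multiple of $\Pi_*$.

Where $\Pi_*\ne0$ we get $|v|\to1$ and $\cosh^{1-w}\theta\sim|\Pi_*|r^{\kappa/2}$. Where $\Pi_*=0$ we get $\theta\to0$. To see this, suppose that $|\theta|\ge\theta_0>0$ at arbitrarily late times. By Eq. (\ref{ode}) it then stays above $\theta_0$ from some time on. This makes $\dot\Pi/\Pi=O(\eta/|v|)$ integrable, and so $\Pi_*\ne0$.

Inserting these limits in Eq. (\ref{rho}), \emph{we find that $\rho\,r^\gamma$ has a finite positive limit, where}
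\begin{equation}\label{gamma}
\gamma=\begin{cases}1+\dfrac{\kappa}{1-w_1},&\kappa<0\text{ and }m_*'(x)\neq0,\\[8pt]1+\dfrac\kappa2,&\text{otherwise.}\end{cases}
\end{equation}
For $\kappa<0$ and small $\delta$, the conditions $\theta\ge1$ and $\theta\le-1$ are each preserved along lines of constant $x$. Data with $\theta>1$ everywhere therefore form an open set on which $m_*'$ never vanishes. For data passing from $\theta<-1$ to $\theta>1$ within $|x|<X-1$, $m_*'$ changes sign, and the density develops a spike with the second exponent. Similar spikes have been seen numerically for isotropic fluids at a big bang \cite{bmo}.

At points with $m_*'\ne0$, Eq. (\ref{gamma}) shows that the density diverges exactly when $2w_2>w_1-1$. For example, $p_t=0$ gives $\rho\propto r^{-(3-w_1)/2}$ for every $0<w_1<1$. This fluid obeys all the standard energy conditions and stays anisotropic to the end. It is one of the cases excluded in \cite{sc1}. \\

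{\bf Case III : Tangential pressure at or above the threshold} \\
Now let $0\le w\le1$ and $\kappa\ge4$, with no smallness assumption. Suppose that a smooth trapped layer reaches $r=0$. Along its flow lines $dx/d\tau=\epsilon v$, so Eqs. (\ref{ein}) and (\ref{con}) give
\begin{equation}\label{hflow}
\dot h=k+w\hat\rho>0 .
\end{equation}
The layer therefore stays trapped, and we may start from a slice of constant $r$ that crosses it. Integrals below are over the part of a slice inside the layer, and $[\,\cdot\,]$ is the difference between the values at its two edges. Only the one-forms $Ydx$ and $Ddx$, with $D$ defined below, enter the argument, so a global coordinate $x$ is not needed. Constants may now depend on the data.

Let $h_0$ be the initial minimum of $h$, and put $\tilde h=h-h_0$ and $H(\tau)=1+\max_x\tilde h$. By Eq. (\ref{hflow}), $\tilde h\ge0$, $H$ is non-decreasing and $k\le Cr$. Since $Y\epsilon=r^2$, Eq. (\ref{ein}) gives
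\begin{equation}\nonumber
\frac{d}{d\tau}\int Ydx=\int Y\left(k-\frac{\hat E-\hat P}{2}\right)dx+r^2[v].
\end{equation}
Here $\hat E\ge\hat P$, and $r$ is integrable in $\tau$. Gronwall's inequality yields
\begin{equation}\label{Ybound}
\int Ydx\le C,\qquad\int_0^\infty\!\!\int Y(\hat E-\hat P)\,dx\,d\tau\le C .
\end{equation}
In the same way,
\begin{align}\nonumber
\frac{d}{d\tau}\int Y\tilde h\,dx\ge{}&\int Y\hat P\,dx-2r^2H\\
&-\frac H2\int Y(\hat E-\hat P)\,dx .\nonumber
\end{align}
We integrate this in time and use Eq. (\ref{Ybound}). The energy $\mathcal E=\int Y\hat E\,dx$ then satisfies
\begin{equation}\label{upper}
\int_0^T\mathcal E\,d\tau\le CH(T).
\end{equation}

A lower bound comes from particle conservation. With $D=Ye^{\nu-h/2}$, Eq. (\ref{f1}) is equivalent to $D_\tau+(\epsilon vD)_x=0$. Hence $\mathcal N=\int D\,dx$ is a positive constant. From Eq. (\ref{Z}), with $\hat E\ge Z$ and $\cosh\theta\ge1$,
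\begin{equation}\nonumber
Y\hat E\ge r^{2-\kappa/2}\,e^{-(1-w)h/2}\,Y^{-w}D^{1+w}.
\end{equation}
H\"older's inequality gives
\begin{equation}\nonumber
\int Y^{-w}D^{1+w}dx\ge\mathcal N^{1+w}\Big(\int Ydx\Big)^{-w}.
\end{equation}
Combining these with Eqs. (\ref{Ybound}) and (\ref{upper}), we arrive at
\begin{equation}\label{inflation}
\int_0^Te^{(\kappa-4)\tau/2}d\tau\le C\,H(T)\,e^{(1-w)H(T)/2}.
\end{equation}
The left side diverges as $T\to\infty$, and so does $H$. \emph{The mass is therefore unbounded in every layer that reaches $r=0$.} For $\kappa>4$ and $w<1$, Eq. (\ref{inflation}) also gives the rate
\begin{equation}\label{rate}
\max_x m\ge r^{-(\kappa-4)/(1-w_1)+o(1)} .
\end{equation}

The argument applies to every sublayer, however thin. For each integer $j$, the flow lines on which $m\le j$ at all times thus form a closed set with empty interior. By Baire's theorem, and since $2m-r$ increases, $m\to\infty$ on a dense set of flow lines. This proves the necessity in the Theorem. For $w=0$, Eq. (\ref{hflow}) says that $m$ is constant on flow lines, so in that case no smooth trapped layer reaches $r=0$ at all. \\

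{\bf Case IV : Collapse from a regular untrapped star} \\
A fluid with $w_1\ne w_2$ and $\rho>0$ cannot occupy a regular centre, where stresses are isotropic. We show that the end-state of Case I can still be reached from a regular star, through a change of phase.

Take a marginally bound dust ball, with metric $-dt^2+r'^2dz^2+r^2d\Omega^2$ and
\begin{equation}\nonumber
t=t_s(z)-\frac{2r^{3/2}}{3\sqrt{2m(z)}},\qquad t_s=\frac{2z^{3/2}}{3\sqrt{2m(z)}},
\end{equation}
where a prime is $\partial_z$ at fixed $t$. Choose a smooth non-decreasing $m(z)$ with $2m<z$ for $z>0$. Let $m/z^3$ be constant near the centre and non-increasing, and let $m$ be constant for large $z$. At $t=0$ the ball is regular and untrapped, and it has a Schwarzschild exterior. There is no shell crossing, and the homogeneous core rules out a naked central singularity \cite{es}.

Fix a compact interval $I$ of $z$ on which $m'>0$ and $t_s'>0$. Consider the slice $r=r_0$, $z\in I$, and put $\ell=t_s'+\frac23r_0^{3/2}m'(2m)^{-3/2}$. Direct calculation gives the density and velocity of the dust on this slice, and the normalized radial derivative:
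\begin{equation}\nonumber
\rho_d=\frac{2m'}{\ell\sqrt{2m}\,r_0^{3/2}},\quad v_d=-\sqrt{\frac{r_0}{2m}},\quad\epsilon\partial_x=\frac{r_0k}{\ell}\partial_z .
\end{equation}
As $r_0\to0$ we have $k=O(r_0)$ and $\hat E=O(r_0^{3/2})$, while $\epsilon\partial_x\ln\rho_d$ and $\epsilon\partial_xv_d$ are $O(r_0^2)$. In the normalization $\epsilon=1$, the length of the slice grows as $r_0^{-2}$.

On this slice let the dust turn into the anisotropic fluid with the same $E$ and $J$. The new velocity solves $(1+w)v/(1+wv^2)=v_d$. So $\theta$ and $\ln(\rho/\rho_d)$ are smooth functions of $v_d$, and condition (\ref{small}) holds for small $r_0$, after a change of the unit of length. The first and second fundamental forms of the slice depend only on $h$, $Y$ and $E$. They are continuous, so no surface layer is created. \emph{Every end-state of Case I, that is, every pair $(w_1,w_2)$ allowed there, is thus realized in a collapse from regular untrapped data.} \\

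{\bf Case V : Heat flux and non-linear equation of state} \\
Finally we allow any matter of the form (\ref{T}) that obeys the dominant energy condition and $P\ge0$. No equation of state is fixed, so we must assume that a smooth solution exists down to $r=0$. Equations (\ref{ein})--(\ref{en}) give
\begin{align}\nonumber
(Y\hat E)_\tau+(r^2\hat J)_x={}&-\tfrac12Y(3\hat E+\hat P-4\hat p_t)\\
&-\tfrac12Yk(\hat E+\hat P).\label{identity}
\end{align}
Energy identities of this type are familiar from kinetic theory \cite{arr}. The combination that appeared in (\ref{rule}) now controls the sign of the source.

Put $\Delta=\sqrt{(\rho+p_r)^2-4q^2}$, and suppose that for some $0<\zeta\le2$,
\begin{equation}\label{rule2}
4p_t\le(1-\zeta)(\rho-p_r)+(2-\zeta)\Delta .
\end{equation}
This involves only the eigenvalues of $T^\alpha{}_\beta$. For $q=0$ it reads $4p_t\le(3-2\zeta)\rho+p_r$. In every radial frame $E-P=\rho-p_r$ and $E+P\ge\Delta$, so (\ref{rule2}) implies $3E+P-4p_t\ge2\zeta E$.

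We integrate Eq. (\ref{identity}) over the slices of the domain of dependence of a compact interval. The boundary terms $-r^2(\hat E\pm\hat J)$ are non-positive. Hence, for data of any size,
\begin{equation}\label{Edecay}
\mathcal E(\tau)\le\mathcal E(0)\,e^{-\zeta\tau}.
\end{equation}
Since $h_\tau\ge0$ we again have $k\le Cr$. By Eq. (\ref{ein}), $Y$ is bounded and has a limit $Y_*(x)\ge0$ on the final interval of $x$. Moreover $\frac{d}{d\tau}\int Ydx\ge-\frac12\mathcal E-2r^2$, so dominated convergence gives
\begin{equation}\label{measure}
\int Y_*\,dx\ge\int_{\tau=0}\Big(1-\frac{\hat E}{2\zeta}\Big)Ydx-1 .
\end{equation}
By Eq. (\ref{Edecay}), $\int Y\hat E\,d\tau$ is finite for almost every $x$. If also $Y_*(x)>0$, then $\int\hat E\,d\tau$ is finite and $h$ converges. \emph{Under (\ref{rule2}), the mass is therefore finite at almost every point where $Y_*>0$. These points have positive measure whenever the right side of Eq. (\ref{measure}) is positive.}

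Conversely, let $x$ be periodic, $\mathcal E(0)>0$ and $4p_t\ge3E+P$. Then Eq. (\ref{identity}) gives $d\mathcal E/d\tau\ge-Cr\mathcal E$, so $\mathcal E$ has a positive lower bound. Equation (\ref{upper}) remains valid, because on closed slices its proof needs only $0\le P\le E$. Thus $H(T)\ge T/C$, and \emph{the maximal mass diverges at least as an inverse power of $r$.} \\

The end-state of a collapsing anisotropic fluid is thus restricted by its equation of state, although no Ricci syzygy is involved. For $0<w_1<1$ and $|w_2|\le1$ there are three regimes.
(i) If $2w_2\le w_1-1$, a finite-mass curvature singularity forms stably, but the density stays finite at points where $m_*'\neq0$.
(ii) If $(w_1-1)/2<w_2<(w_1+3)/4$, it forms stably and the density diverges with the exponent (\ref{gamma}). No approach to dust, isotropy or negative pressure takes place.
(iii) If $4w_2\ge w_1+3$, a finite-mass singularity of a trapped layer at $r=0$ is impossible for all smooth solutions.
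Here stability refers to spherical perturbations. We have not addressed central or shell-crossing singularities. In regime (iii) we have not decided whether a given flow reaches $r=0$ with infinite mass or breaks down earlier. \\

The threshold has precursors in solutions with more symmetry. With mean pressure ratio $(w_1+2w_2)/3$ and $v_-=w_1$, it is the dividing value $\beta=2$ of the anisotropy parameter in the homogeneous classification of \cite{ch}. Continued to $w_1=-1$, it is the value $w_2=1/2$ that separates the exact solutions of \cite{chokim}. The Theorem shows that it is the exact criterion for inhomogeneous collapse as well. The result also has a cosmological reading. Reversing time in Case I, with $x$ periodic, gives anisotropic universes whose big bang has divergent density throughout regime (ii) and is stable under inhomogeneous spherical perturbations.

\begin{thebibliography}{99}
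\bibitem{penrose} R. Penrose, Phys. Rev. Lett. {\bf 14}, 57 (1965).
\bibitem{sc1} S. Chakrabarti, \emph{On the Polynomial Degeneracy of Ricci Invariants and Spacetime Singularity}, arXiv:2501.02903.
\bibitem{sc2} S. Chakrabarti, \emph{Geometric Selection Rules for Singularity Formation in Modified Gravity}, arXiv:2601.22739.
\bibitem{szybka} S. J. Szybka et al., \emph{Some inequalities among curvature invariants}, arXiv:2509.22187.
\bibitem{smolic} I. Smoli\'c, \emph{Partial Orderings of Curvature Invariants}, arXiv:2603.08775.
\bibitem{magli} G. Magli, Class. Quantum Grav. {\bf 14}, 1937 (1997).
\bibitem{ggmp} R. Giamb\`o, F. Giannoni, G. Magli and P. Piccione, Commun. Math. Phys. {\bf 235}, 545 (2003), arXiv:gr-qc/0204030.
\bibitem{chokim} I. Cho and H.-C. Kim, \emph{Simple Black Holes with Anisotropic Fluid}, arXiv:1703.01103.
\bibitem{ch} S. Calogero and J. M. Heinzle, \emph{Bianchi Cosmologies with Anisotropic Matter: Locally Rotationally Symmetric Models}, arXiv:0911.0667.
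\bibitem{rein} G. Rein, Math. Proc. Camb. Phil. Soc. {\bf 119}, 739 (1996), arXiv:gr-qc/9409041.
\bibitem{bl} F. Beyer and P. G. LeFloch, \emph{Self-gravitating fluid flows with Gowdy symmetry near cosmological singularities}, arXiv:1512.07187.
\bibitem{bo} F. Beyer and T. A. Oliynyk, \emph{Relativistic perfect fluids near Kasner singularities}, arXiv:2012.03435.
\bibitem{beyer} F. Beyer, \emph{The extremely-tilted fluid regime near asymptotically Kasner big bang singularities}, arXiv:2602.19361.
\bibitem{syzy} K. Santosuosso, D. Pollney, N. Pelavas, P. Musgrave and K. Lake, Comput. Phys. Commun. {\bf 115}, 381 (1998), arXiv:gr-qc/9809012.
\bibitem{coley} A. Coley and S. Hervik, \emph{Algebraic classification of spacetimes using discriminating scalar curvature invariants}, arXiv:1011.2175.
\bibitem{majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, 1984), Chap. 2.
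\bibitem{bmo} F. Beyer, E. Marshall and T. A. Oliynyk, arXiv:2405.09095.
\bibitem{es} D. M. Eardley and L. Smarr, Phys. Rev. D {\bf 19}, 2239 (1979).
\bibitem{arr} H. Andr\'easson, G. Rein and A. D. Rendall, Math. Proc. Camb. Phil. Soc. {\bf 134}, 529 (2003).
\end{thebibliography}

\end{document}
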